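# Hamiltonian Reductions of the Dispersionless Toda Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-variable reductions of the dispersionless Toda hierarchy that have a local Hamiltonian structure of hydrodynamic type. No ansatz is made for the Lax functions. A reduction with at least two variables has a flat metric if and only if its Löwner equations have a solution whose differential is rational and vanishes only at the characteristic speeds. All flat metrics are listed, and flat coordinates are constructed apart from one exceptional family. With at least three variables, a Hamiltonian structure with a finite nonlocal tail exists if and only if some solution has a rational differential. The additional zeros of this differential govern the length of the tail. Two questions of Takasaki are answered as applications.

## 1 Introduction

A reduction of the dispersionless Toda hierarchy to $K$ dependent variables is a solution of the radial Gibbons–Tsarev equations [2, 8, 16]. These solutions depend on $K$ arbitrary functions of one variable, and each carries a family of diagonal metrics. A flat metric in this family gives a local Hamiltonian structure [17]. A metric whose curvature is a finite quadratic expression in commuting flows gives a Hamiltonian structure with a finite nonlocal tail [5]. We ask which reductions have such metrics.

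Takasaki [16] studied the following Landau–Ginzburg potentials, with all $\kappa_i\ne0$.

**Case I:** $\displaystyle \lambda(p)=p^{-N}\prod_{i=1}^M(p-b_i)^{\kappa_i}$, where $N\neq0$, $\sum\kappa_i>N$ and $K=M$.

**Case II:** $\displaystyle \lambda(p)=\prod_{i=1}^M(p-b_i)^{\kappa_i}\exp\Big(\sum_{k=1}^Nc_kp^{-k}\Big)$, where $N>0$, $\sum\kappa_i>0$ and $K=M+N$.

He proved that they define reductions, and found flat coordinates for the residue metric of $\log\lambda$ (the *second metric*). He left open when the residue metric of $\lambda$ (the *first metric*) is flat, and whether Case II has a dual Frobenius structure.

In both cases $S=\log\lambda$ solves the Löwner equations, and $\partial S/\partial p$ is rational in $p$. We call any such solution a *logarithmic potential*. Its differential vanishes at the $K$ characteristic speeds. The number $d$ of its other zeros is its *excess*. We prove the following for arbitrary reductions.

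- For $K\ge2$, a reduction has a flat metric if and only if it has a logarithmic potential of excess zero (Theorem 3). Theorems 2, 4 and 5 list these reductions, give flat coordinates, and determine all their flat metrics.
- For $K\ge3$, a metric has a finite tail if and only if it is the residue metric of a logarithmic potential (Theorem 6).
- There is always a tail of length $d$. A tail of length $r<d$ forces $K\le2r+2$, and this bound is attained for every even $r$ (Theorems 1 and 7).

The passage from a potential to a Hamiltonian structure is known in many cases. Flatness for rational and logarithmic potentials goes back to Dubrovin [3] and Krichever [10]. It was developed by Dubrovin and Zhang [4], Ferguson and Strachan [6], Romano [14], and Brini et al. [1]; see [13] for a recent bi-Hamiltonian example. Pavlov [12] obtained the waterbag models and their degenerations as the Hamiltonian reductions of the Benney chain within classes where the form of the bracket is prescribed.

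The closest general results are those of Gibbons, Lorenzoni and Raimondo [7] and of Carlet, Lorenzoni and Raimondo [2]. They express the curvature of an arbitrary reduction as a contour integral, which in general gives an infinite tail. Our main contribution is the converse direction: flatness, or mere finiteness of the tail, forces a rational differential to exist.

Section 2 introduces the potentials. Section 3 treats flat metrics, and Section 4 treats nonlocal tails. Section 5 returns to Cases I and II.

## 2 Löwner equations

### 2.1 Reductions and their metrics

Throughout, $K\ge2$, the data are holomorphic on a polydisc with coordinates $u_1,\dots,u_K$, and $\partial_n=\partial/\partial u_n$. All statements are local, and we freely pass to a smaller polydisc around a generic point.

A *reduction* consists of nonvanishing functions $\alpha_n,\gamma_n$, with the $\gamma_n$ distinct, such that the vector fields
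$$X_n=\partial_n-A_n\partial_p,\qquad A_n=\frac{\alpha_np}{p-\gamma_n},$$
commute. With $a_n=\alpha_n\gamma_n$, this amounts to the Gibbons–Tsarev equations
$$\partial_m\gamma_n=-A_m(\gamma_n),\qquad \partial_m\log a_n=\frac{2a_m}{(\gamma_m-\gamma_n)^2}\qquad(m\ne n).\tag{2.1}$$
The Lax functions are solutions of the Löwner equations $X_nz=0$ with simple poles at $p=\infty$ and $p=0$ respectively. The hierarchy reduces to commuting diagonal systems in the Riemann invariants $u_n$, the first of which has speeds $\gamma_n$ [2, 16].

The metrics that can occur in a nondegenerate Hamiltonian operator of hydrodynamic type for this system are [2, Proposition 8]
$$g=\sum_n\frac{\alpha_n}{\gamma_nf_n(u_n)}\,du_n^2,\qquad f_n\neq0.\tag{2.2}$$
The word *metric* will always mean one of these. The change $d\tilde u_n=du_n/f_n$ multiplies $X_n$ and $\alpha_n$ by $f_n$, and makes every $f_n$ equal to $1$. We call such Riemann invariants *adapted* to $g$.

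In adapted invariants put $h_n=\sqrt{a_n}$ and $e=\sum_k\partial_k$. The Lamé coefficients are $H_n=h_n/\gamma_n$, and the rotation coefficients are
$$\beta_{mn}=\frac{h_mh_n}{(\gamma_m-\gamma_n)^2}.$$
The only possibly nonzero curvature components are, up to sign, $e(\beta_{mn})/(H_mH_n)$ [2, equation (27)]. The commuting flows have speeds $\psi_n/H_n$, where
$$\partial_m\psi_n=\beta_{mn}\psi_m\qquad(m\ne n).\tag{2.3}$$
Following Ferapontov [5], we say that $g$ has a *tail of length $r$* if there are solutions $\psi^1,\dots,\psi^r$ of (2.3) with
$$e(\beta_{mn})=\sum_{a=1}^r\psi^a_m\psi^a_n\qquad(m\ne n).\tag{2.4}$$
Signs are immaterial over $\mathbf C$. The case $r=0$ is flatness.

Two direct calculations will be used repeatedly. First, (2.1) gives
$$X_m\chi_n=\beta_{mn}\chi_m\quad(m\ne n),\qquad\text{where }\ \chi_n=\frac{h_n}{p-\gamma_n}.\tag{2.5}$$
Second, if $U$ is holomorphic at $\gamma_n$, then $[e+U\partial_p,X_n]$ has no pole at $\gamma_n$ if and only if
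$$e(\gamma_n)=U(\gamma_n),\qquad e(\log h_n)=U'(\gamma_n).\tag{2.6}$$

### 2.2 Logarithmic potentials

**Lemma 1.** *Near $p=\gamma_n$ there is a unique holomorphic solution $s_n$ of the Löwner equations with $s_n(\gamma_n)=u_n$. It satisfies $s_n'(\gamma_n)=0$ and $s_n''(\gamma_n)=1/a_n$. Every local meromorphic solution is a function of $s_n$.*

*Proof.* The fields $(p-\gamma_n)X_n$ and $X_m$, $m\ne n$, are holomorphic and independent near $p=\gamma_n$, and span an integrable distribution. On this hypersurface the first field equals $-a_n\partial_p$, and the others are tangent to it by (2.1). Hence the leaves cut it transversally along the sets $u_n=\text{const}$. This gives $s_n$, the equality $s_n'(\gamma_n)=0$, and the last assertion. Evaluating $X_ns_n=0$ at $\gamma_n$ gives $a_ns_n''(\gamma_n)=1$. ∎

A *logarithmic potential*, or simply a *potential*, is a nonconstant multivalued solution $S$ of the Löwner equations such that $S'$ is rational in $p$, with coefficients meromorphic in $u$. Equivalently, $Z=(1/S')\partial_p$ is a nonzero rational vector field commuting with all $X_n$. Indeed, given such a $Z$, the equations $ZS=1$ and $X_nS=0$ are compatible.

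The total differential of $S$ is closed and rational in $p$, so its residues are constant. Thus $S$ is a rational function plus a sum $\sum\kappa_i\log(p-b_i)$ with constant $\kappa_i$. From now on, $d$ applied to a function of $p$ is the differential in $p$ alone.

By Lemma 1, $Z=f_n(s_n)\,\partial/\partial s_n$ near $\gamma_n$. At a generic point, therefore, $dS$ has a simple zero at $\gamma_n$, and the critical values $S(\gamma_n)$ are Riemann invariants. They are adapted to the metric
$$g_S(\partial,\partial')=\sum_n\operatorname*{res}_{p=\gamma_n}\frac{\partial S\,\partial'S}{dS}\,(d\log p)^2 .\tag{2.7}$$
In these invariants $S=s_n$ near $\gamma_n$, so $g_S$ determines $Z$. Moreover, they are characterized by the condition that $Z$ has residue $a_n$ at each $\gamma_n$.

The *excess* of $S$ is the number of zeros of $dS$ on $\mathbf P^1$ other than the $\gamma_n$, counted with multiplicity. These zeros, and the poles of $dS$, move along the flows of the $X_n$, because $Z$ is invariant.

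The next result is the residue evaluation of the contour formula in [2, Theorem 10].

**Theorem 1.** *If $S$ has excess $d$, then $g_S$ has a tail of length $d$.*

*Proof.* In adapted invariants write
$$Y=Z+\sum_kX_k=e+U\partial_p.\tag{2.8}$$
Then $U$ is holomorphic at every $\gamma_n$, and $Y$ commutes with the $X_n$. By (2.6),
$$e(\log\beta_{mn})=U'(\gamma_m)+U'(\gamma_n)-2\,\frac{U(\gamma_m)-U(\gamma_n)}{\gamma_m-\gamma_n}.\tag{2.9}$$
Thus $e(\beta_{mn})$ is the sum of the residues of $U\chi_m'\chi_n'\,dp$ at $\gamma_m$ and $\gamma_n$. The residue theorem gives
$$e(\beta_{mn})=-\sum_c\operatorname*{res}_{c}\,Z(\chi_m)\,d\chi_n,\tag{2.10}$$
where $c$ runs over the other zeros of $dS$.

Near such a zero, of order $d_c$, choose a local coordinate $\zeta$ that vanishes at $c$ and is killed by all $X_n$. Then $Z=\rho(\zeta)\partial_\zeta$ with $\rho$ independent of $u$. By (2.5), the Taylor coefficients of $\chi$ in $\zeta$ solve (2.3). The residue at $c$ is a constant symmetric bilinear form in the coefficients of $\zeta,\dots,\zeta^{d_c}$. Diagonalizing these forms gives (2.4) with $r=d$. ∎

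### 2.3 Potentials of excess zero

Consider functions $S$ such that $dS$ is rational, with a pole of prescribed order $N_a+1$ and prescribed residue $\kappa_a$ at each point $a\in\{0,\infty,b_1,\dots,b_M\}$, and no other poles. The $b_i\in\mathbf C^*$ are distinct and movable, and $N_{b_i}\ge0$. At $0$ and $\infty$ we also allow $N_a=-1$, meaning that $dS$ is regular and nonzero there. Put $K=\sum_a(N_a+1)-2$. Impose the following normalizations:

- if $N_a=-1$, then $S(a)$ is a prescribed constant;
- the coefficient of $p^{N_\infty}$ in the expansion of $S+\kappa_\infty\log p$ at $\infty$ is a prescribed constant.

Let $\mathcal M$ be the set of these functions for which the $K$ zeros $\gamma_n$ of $dS$ are simple.

**Theorem 2.** *The critical values of $S$ are local coordinates on $\mathcal M$, and $S$ is a potential of excess zero for a reduction. Every potential of excess zero is locally of this form.*

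*Proof.* Before normalization, the tangent vectors $\delta S$ are the rational functions with poles of order at most $N_{b_i}+1$ at $b_i$, and at most $\max(N_a,0)$ at $a=0,\infty$. The normalizations lower the last two bounds to $N_0$ and $N_\infty-1$. The resulting space has the expected dimension $K$, so $\mathcal M$ is smooth. Comparing divisors, we see that the tangent space consists of the functions
$$\delta S=pS'(p)\sum_n\frac{c_n}{p-\gamma_n},\qquad c_n\in\mathbf C.$$
The critical value $u_n=S(\gamma_n)$ varies by $c_n\gamma_nS''(\gamma_n)$. Hence the $u_n$ are coordinates, and $X_nS=0$ with $\alpha_n=1/(\gamma_nS''(\gamma_n))$. The bracket $[X_m,X_n]$ is a multiple of $\partial_p$ that kills $S$, so it vanishes.

Conversely, let $S$ have excess zero. The flows preserve $p=0$ and $p=\infty$, so the orders and residues of $dS$ are constant. The equations $\partial_nS=A_nS'$ imply the normalizations. They also show that the $K$ functions $\partial_nS$ are independent, so the map to $\mathcal M$ is a local isomorphism. ∎

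Cases I and II are included, with $S=\log\lambda$.

## 3 Flat metrics

Call a reduction *cubic* if $K=2$ and it has a potential $\mu$ that is a rational function of $p$ whose only pole is triple. Such a $\mu$ has excess zero.

**Theorem 3.** *A metric $g$ is flat if and only if $g=g_S$, where either*

1. *$S$ is a potential of excess zero, or*
2. *the reduction is cubic and $dS=dμ/F(\mu)$ for a quadratic polynomial $F$.*

*In particular, a reduction has a flat metric if and only if it is locally one of those in Theorem 2.*

Sufficiency of (1) is Theorem 1. We prove the rest in two parts.

### 3.1 Three or more variables

Let $K\ge3$ and $e(\beta_{mn})=0$. The functions $y_n=e(\gamma_n)$ and $y'_n=e(\log h_n)$ then satisfy
$$y'_m+y'_n=2\,\frac{y_m-y_n}{\gamma_m-\gamma_n}.\tag{3.1}$$
The values and derivatives of any quadratic polynomial satisfy (3.1) as well. Let $q(p)$ be the polynomial of degree at most two that matches $y_1,y_1',y_2$, and subtract its data. Then (3.1) gives $y_2'=0$, and for $n\ge3$,
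$$y'_n=\frac{2y_n}{\gamma_n-\gamma_1}=\frac{2y_n}{\gamma_n-\gamma_2}.$$
So all the differences vanish, and $U=q$ satisfies (2.6) for every $n$.

Consequently $[e+q\partial_p,X_n]=c_n\partial_p$ is holomorphic on $\mathbf P^1$, that is, $c_n$ is a polynomial of degree at most two. The Jacobi identity gives
$$[c_n\partial_p,X_m]=[c_m\partial_p,X_n]\qquad(m\ne n).$$
The right side is holomorphic at $\gamma_m$. The polar part of the left side is
$$\frac{a_mc_n(\gamma_m)}{(p-\gamma_m)^2}+\frac{2a_mc_n'(\gamma_m)}{p-\gamma_m}.$$
Thus $c_n$ has $K-1\ge2$ double zeros, and $c_n=0$.

It follows that $Z=(q+\sum A_n)\partial_p$ commutes with all $X_n$. Its only poles are the $\gamma_n$, with residues $a_n$. Its potential has excess zero and metric $g$. ∎

### 3.2 Two variables

Suppose first that the reduction is cubic, and use the critical values of $\mu$ as Riemann invariants. The expression
$$\beta_{12}^2=\frac1{\mu''(\gamma_1)\mu''(\gamma_2)(\gamma_1-\gamma_2)^4}$$
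is invariant under Möbius changes of $p$. Computing with $\mu=w^3-3t^2w+c$ gives $\beta_{12}^2=-1/\big(36(u_1-u_2)^2\big)$. The metric (2.2) is flat exactly when $f_1\partial_1+f_2\partial_2$ kills $f_1f_2\beta_{12}^2$, that is,
$$(f_1'+f_2')(u_1-u_2)=2(f_1-f_2).$$
Applying $\partial_1\partial_2$ gives $f_1''=f_2''=\text{const}$. Substitution shows that the solutions are $f_1=f_2=F$ with $\deg F\le2$. This proves the theorem for cubic reductions.

For a general reduction, put $\beta=\beta_{12}$ and
$$w=\Big(\frac{h_2}{h_1}\Big)^{1/2}\frac{p-\gamma_1}{p-\gamma_2}.$$
The field $X_1$ has a simple pole at $w=0$ and is tangent to $w=\infty$, and symmetrically for $X_2$. In the coordinates $(w,u)$, therefore,
$$X_1=\partial_1-(\beta w^{-1}+\beta^{1/2}c_1+d_1w)\partial_w,\qquad X_2=\partial_2+(\beta w^3+\beta^{1/2}c_2w^2+d_2w)\partial_w$$
for some functions $c_n,d_n$ of $u$. Commutativity is equivalent to $d_n=\frac12\partial_n\log\beta$ together with
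$$\partial_1c_2=3\beta c_1,\qquad\partial_2c_1=3\beta c_2,\qquad\partial_1\partial_2\log\beta=4\beta^2+2\beta c_1c_2.\tag{3.2}$$
The forms $c_n^2\,du_n$ and $\beta^2du_1du_2$ do not change under a change of Riemann invariants.

Assume $e(\beta)=0$. If also $e(c_1)=e(c_2)=0$, then $e$, taken at fixed $w$, commutes with the $X_n$. Hence so does
$$Z=e-X_1-X_2=\big(\beta w^{-1}+\beta^{1/2}c_1+(d_1-d_2)w-\beta^{1/2}c_2w^2-\beta w^3\big)\partial_w,\tag{3.3}$$
and we are in case (1).

Otherwise neither $c_n$ vanishes identically, by (3.2). Also (3.2) gives $e(c_1c_2)=0$ and $\partial_2(c_1^2)=\partial_1(c_2^2)=6\beta c_1c_2$. So $E_n=e(c_n^2)$ depends only on $u_n$, and
$$E_1/c_1^2+E_2/c_2^2=0.$$
Neither $E_n$ vanishes identically. Pass to the invariants $d\tilde u_n=E_ndu_n$, in which $\tilde c_1^2+\tilde c_2^2=0$. Then
$$\tilde e(\tilde c_1^2)=\tilde\partial_1(\tilde c_1^2+\tilde c_2^2)=0.$$
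Hence $\tilde c_1$, $\tilde c_2$ and, by (3.2), $\tilde\beta$ depend only on $y=\tilde u_1-\tilde u_2$.

The invariant function $k=c_1c_2/\beta$ is killed by $e$ and by $\tilde e=E_1^{-1}\partial_1+E_2^{-1}\partial_2$. If these fields were proportional, then $E_1=E_2$ would be constant and $e$ would kill the $c_n$, contrary to assumption. So $k$ is a nonzero constant.

Drop the tildes. Equations (3.2) give $\frac{d}{dy}c_1^2=6c_1^4/k$. After a shift of $y$,
$$c_1^2=-\frac{k}{6y},\qquad \beta^2=-\frac1{36y^2}.$$
The last equation of (3.2) now gives $k=16$. Put $\varepsilon=c_1/(4\beta^{1/2})$, so that $6\beta\varepsilon^2=-1/y$ and $\varepsilon^4=-1$. In the new invariants the field (3.3) commutes with the $X_n$, and it equals
$$\beta(1+\varepsilon w)^4w^{-1}\partial_w.$$
The differential of its potential has a single pole, of order four. Thus the reduction is cubic, and the proof of Theorem 3 is complete. ∎

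**Remark.** The additional flat metric of a cubic reduction is an instance of Nutku's third Hamiltonian structure of gas dynamics [11].

### 3.3 Flat coordinates

Let $S$ be as in Theorem 2, and let $a$ run over the poles of $dS$. Near $a$ there is a function $\zeta_a$ with a simple pole such that
$$S=\zeta_a^{N_a}-\kappa_a\log\zeta_a\quad(N_a\ge1),\qquad S=-\kappa_a\log\zeta_a\quad(N_a=0).$$
To see this for $N=N_a\ge1$, write $S=t^{-N}A(t)+\kappa_a\log t$ in a local parameter $t$, and put $\zeta_a=B(t)/t$. The equation $B^N-\kappa_at^N\log B=A$ is solvable by the implicit function theorem. Now expand
$$\log p=\epsilon_a\log\zeta_a+\sum_{k\ge0}q_{a,k}\zeta_a^{-k},$$
where $\epsilon_\infty=1$, $\epsilon_0=-1$, and $\epsilon_a=0$ otherwise.

**Theorem 4.** *The metric of $S$ is*
$$g_S=\sum_a\Big(N_a\sum_{k+l=N_a}dq_{a,k}\,dq_{a,l}-\kappa_a\,dq_{a,0}^2\Big).\tag{3.4}$$
*The functions $q_{a,k}$, $1\le k\le N_a$, and the differences $q_{a,0}-q_{a',0}$ give a complete system of flat coordinates, subject to the single additional relation*
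$$\sum_a(N_aq_{a,N_a}-\kappa_aq_{a,0})=\text{const}.\tag{3.5}$$

*Proof.* We use Dubrovin's residue method [3]. Near $a$,
$$\partial S\;d\log p=-\sum_k(\partial q_{a,k})\zeta_a^{-k}\,dS,\qquad dS=(N_a\zeta_a^{N_a}-\kappa_a)\frac{d\zeta_a}{\zeta_a}.$$
By the bounds in the proof of Theorem 2, the form in (2.7) has poles only at the $\gamma_n$ and at the poles of $dS$. The residue theorem gives (3.4). Applied to $\partial S\,d\log p$, it gives (3.5).

The right side of (3.4) is a nondegenerate constant form $B$ on the space $\mathbf C^{K+2}$ with coordinates $q_{a,k}$, $0\le k\le N_a$. Let $\nu$ be the vector with $q_{a,0}=1$ for all $a$ and all other entries zero. It is null, since $\sum\kappa_a=0$. Relation (3.5) reads $B(\nu,q)=\text{const}$.

So $g_S$ is the pullback of a constant metric on the $K$-dimensional affine space $\{B(\nu,q)=\text{const}\}/\mathbf C\nu$. As $g_S$ is nondegenerate, the map to this space is a local isomorphism. ∎

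In Case II, eliminating $q_{0,N}$ by (3.5) recovers the flat coordinates of [16, Section 5.2].

### 3.4 Reductions with several flat metrics

**Theorem 5.** *A reduction has two non-proportional flat metrics if and only if it has a potential $\mu$ of excess zero that is rational in $p$. Its flat metrics are then exactly the $g_S$ with $dS=d\mu/F(\mu)$, where $F\neq0$ is a polynomial and*

- *$\deg F\le2$ if all poles of $\mu$ are simple or the reduction is cubic;*
- *$\deg F\le1$ otherwise.*

*Proof.* Cubic reductions were treated above. For the others, flat metrics correspond to the nonzero elements of the space $\mathfrak s$ of rational fields $Z$ that commute with the $X_n$ and have poles only at the $\gamma_n$.

The space $\mathfrak s$ is a Lie algebra. It is finite-dimensional, because these poles are simple and $Z$ is determined by its restriction to one fibre $u=\text{const}$. Commuting elements are proportional, since their ratio is killed by a frame.

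Suppose $\dim\mathfrak s\ge2$. An eigenvector of $\operatorname{ad}Z$ on $\mathfrak s/\mathbf CZ$ gives a two-dimensional subalgebra. It is nonabelian, so it has a basis with $[Z_0,Z_1]=Z_0$. The rational function $\mu=Z_1/Z_0$ satisfies $X_n\mu=0$ and $Z_0\mu=1$. It is therefore a potential of excess zero.

Given such a $\mu$, every element of $\mathfrak s$ is $F(\mu)\partial_\mu$. The functions $F$ form a finite-dimensional space stable under differentiation, so they are entire. They are also algebraic, hence polynomials. At a pole of $\mu$ of order $N$, the field $F(\mu)\partial_\mu$ is holomorphic exactly when $(\deg F-1)N\le1$. This gives the list. ∎

## 4 Nonlocal tails

**Theorem 6.** *Let $K\ge3$. A metric $g$ has a tail of finite length if and only if $g=g_S$ for a logarithmic potential $S$.*

Sufficiency is Theorem 1. For necessity we assume (2.4) and proceed in three stages. The first adapts the description of constrained KP hierarchies by subspaces that are invariant up to finite codimension [9]. The second is a zero estimate for a Wronskian, in the manner of Shidlovskii's lemma [15].

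### 4.1 Pseudo-differential relations

Near $\gamma_m$ use the coordinate $x=(s_m-u_m)^{1/2}$, and write $\partial_s=(2x)^{-1}\partial_x$. In the coordinates $(x,u)$,
$$X_m=\partial_m-\partial_s,\qquad X_n=\partial_n\quad(n\ne m).$$
The words *even* and *odd* refer to $x$. The operators $\partial_s$ and $X_m$ act bijectively on odd formal Laurent series with coefficients holomorphic in $u$, and lower the order by exactly two.

Define rational functions of $p$ by
$$G_{n,j}=X_n^j\chi_n,\qquad F_{n,0}=-\sum_kX_k\chi_n,\qquad F_{n,j+1}=X_nF_{n,j}+\sum_a(\partial_n^j\psi^a_n)\psi_n^a\chi_n.$$
Their poles lie at the $\gamma_m$. Their even parts at each $\gamma_m$ are regular, since this holds for the $\chi_n$ and is preserved by the $X_k$. The function $G_{n,j}$ has only one pole, at $\gamma_n$, of exact order $2j+1$.

**Lemma 2.** *At each $\gamma_m$ there are odd series $\Omega^a$ and a formal operator $D_m=\partial_s+\sum_{i\le0}d_i(s_m)\partial_s^{\,i}$, with holomorphic $d_i$, such that for all $n$ and $j$,*
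$$F_{n,j}^{\rm odd}+\sum_a(\partial_n^j\psi_n^a)\,\Omega^a=D_mG_{n,j}^{\rm odd}.\tag{4.1}$$

*Proof.* Put $\Omega^a=X_m^{-1}(\psi_m^a\chi_m^{\rm odd})$. By (2.3) and (2.5), $X_k(\psi_m^a\chi_m)=X_m(\psi_k^a\chi_k)$. Hence $X_k\Omega^a=\psi_k^a\chi_k^{\rm odd}$ for every $k$. Using (2.4), one checks that
$$\varphi_n=F_{n,0}^{\rm odd}+\sum_a\psi_n^a\Omega^a$$
solves $X_k\varphi_n=\beta_{kn}\varphi_k$ for $k\ne n$.

Let $\eta$ be any nonzero odd solution of this system. For $n\ne m$, the equation $X_m\eta_n=\beta_{mn}\eta_m$ gives $\operatorname{ord}\eta_n=\operatorname{ord}\eta_m+2$. The equation $\partial_n\eta_m=\beta_{mn}\eta_n$ then shows that the leading coefficient of $\eta_m$ depends only on $u_m$.

Now $\chi^{\rm odd}$ is such a solution, and $\chi_m^{\rm odd}=1/(\sqrt2\,x)+O(x)$. The operators $d(s_m)\partial_s^{\,i}$ commute with all $X_k$. We can therefore raise the order of $\eta$ by subtracting a suitable solution $d(s_m)\partial_s^{\,i}\chi^{\rm odd}$.

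Iterating this for $\varphi$ gives $\varphi=D_m\chi^{\rm odd}$. The leading term of $D_m$ is $\partial_s$, because $\varphi_m=\partial_s\chi_m^{\rm odd}+O(x^{-1})$. Applying $X_n^j$ to the $n$-th component gives (4.1). ∎

Fix $u$. Let $\mathcal L_J$ be the space of pairs
$$(G,F)=\sum_{n=1,2}\ \sum_{0\le j<J}c_{nj}(G_{n,j},F_{n,j})\quad\text{with}\quad\sum_{n,j}c_{nj}\,\partial_n^j\psi_n^a=0\ \text{ for all }a.$$
The pair is determined by $G$, and $\dim\mathcal L_J\ge2J-r$. At every $\gamma_m$, including those with $m\geq3$, we have
$$F^{\rm odd}=D_mG^{\rm odd}.\tag{4.2}$$

### 4.2 A Wronskian estimate

**Lemma 3.** *For all large $J$ there are operators $P_J,Q_J\in\mathbf C(p)[\partial_p]$, not both zero and of order at most $0.9J$, such that $P_JF+Q_JG=0$ on $\mathcal L_J$.*

*Proof.* Put $I=\lceil0.9J\rceil$. Choose $2I$ pairs in $\mathcal L_J$ as columns, and form the determinant $\Delta$ with rows $\partial_p^iF$ and $\partial_p^iG$, $0\le i<I$. It suffices to show that every such determinant vanishes.

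Suppose $\Delta\ne0$, and put $W=I(I-1)$. The rational $W$-differential $\Delta\,(dp)^W$ does not depend on the coordinate used to form the derivatives. Its divisor has degree $-2W$, and it is holomorphic away from the $\gamma_m$.

At $\gamma_m$, compute it using $t=x^2$, so that $\partial_t=\partial_s$. The rows are a basis of the free $\mathbf C[[t]]$-module of pairs $(P,Q)$ of operators of order less than $I$ in $\partial_t$. Filter this module by the order of $PD_m+Q$, which is at most $I$. Each graded piece embeds in $\mathbf C[[t]]$ through the leading coefficient, so it is free of rank at most one. Hence there is a basis $(P_k,Q_k)$ with
$$\operatorname{ord}(P_kD_m+Q_k)\le I+1-k.$$
Passing to this basis multiplies the determinant by a unit. By (4.2), the new entries are
$$(P_kD_m+Q_k)G^{\rm odd}+(\text{a power series in }t).$$

Put $J_1=J_2=J$, and $J_m=0$ for $m\ge3$. The exponents of $t$ in $G^{\rm odd}$ are among the numbers $k-\frac12-J_m$, $k\ge1$. Expand the determinant multilinearly in the columns. A nonzero term with $n$ odd columns uses $n$ distinct exponents and $n$ distinct rows for them. Its order in $t$ is thus at least
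$$\sum_{k=1}^n\Big[\big(k-\tfrac12-J_m\big)-(I+1-k)\Big]=n^2-n\big(I+J_m+\tfrac12\big)\ge-\tfrac14\big(I+J_m+\tfrac12\big)^2.$$
Since $dt=2x\,dx$, the differential has order at least $W-\frac12(I+J_m+\frac12)^2$ at $\gamma_m$. Summing over $m$ gives
$$(K+2)\,I(I-1)\le\big(I+J+\tfrac12\big)^2+\frac{K-2}2\big(I+\tfrac12\big)^2.\tag{4.3}$$
Divide by $J^2$. As $J\to\infty$, the left side tends to $0.81(K+2)$ and the right side to $3.61+0.405(K-2)$. For $K=3$ these are $4.05$ and $4.015$, and the gap grows with $K$. So (4.3) fails for large $J$. ∎

### 4.3 Rationality

We first remove the dependence on $J$. Write $\mathcal D=\mathbf C(p)[\partial_p]$. A nonzero operator of order $k$ kills at most $k$ independent functions. In particular $P_J\ne0$ for large $J$.

Choose nonzero $A,B\in\mathcal D$ with $AP_J=BP_{J+1}$ and orders at most $0.9(J+1)$. Then $AQ_J-BQ_{J+1}$ kills $G$ for every pair in $\mathcal L_J$. Its order is at most $1.8(J+1)<2J-r$, so it is zero. Therefore $T=P_J^{-1}Q_J$, taken in the skew field of fractions of $\mathcal D$, is independent of $J$ for large $J$.

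The left ideal $\{P'\in\mathcal D:P'T\in\mathcal D\}$ has a generator $P$. Put $Q=PT$. Then $(P_J,Q_J)=C_J\cdot(P,Q)$, where $C_J\neq0$ has order at most $0.9J$. Hence
$$\dim\{PF+QG:(G,F)\in\mathcal L_J\}\le0.9J.\tag{4.4}$$

We claim that $E=PD_m+Q$ vanishes for $m=1,2$. Write $E=\sum_ie_i(x)\partial_t^i$. The indices $i$ are bounded above, and the pole orders of the $e_i$ are bounded.

Suppose $E\ne0$, and let $\delta=\max_i(2i-\operatorname{ord}_xe_i)$. For half-integers $\nu$,
$$E\,t^\nu=\rho(\nu)\,x^{-\delta}t^\nu+\text{higher terms}.$$
Here $\rho$ is a nontrivial finite linear combination of the rational functions $\Gamma(\nu+1)/\Gamma(\nu+1-i)$. These have distinct degrees, so $\rho$ has finitely many zeros.

By (4.2), $PF+QG$ differs from $EG^{\rm odd}$ by a series whose pole order is bounded independently of $J$. The functions $G$ from $\mathcal L_J$ realize at least $J-r$ distinct pole orders at $\gamma_m$. So the functions $PF+QG$ realize at least $J-O(1)$ distinct pole orders. This contradicts (4.4) and proves the claim.

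Comparing leading coefficients in $PD_m=-Q$, we find that $1/s_1'$ and $1/s_2'$ are germs of the same rational function of $p$. The index $2$ can be replaced by any other. Thus, for every $u$, all the $1/s_n'$ are germs of one rational function $R(p;u)$.

It remains to check the dependence on $u$. Expand $1/s_1'$ at a fixed point near $\gamma_1$. The Hankel matrix of its Taylor coefficients has finite rank for each $u$. The loci of bounded rank are analytic, so Baire's theorem gives a uniform bound. Kronecker's rationality criterion then shows that $R$ has coefficients meromorphic in $u$.

The field $Z=R\,\partial_p$ equals $\partial/\partial s_n$ near each $\gamma_n$. It therefore commutes with all $X_n$, and its potential has metric $g$. This proves Theorem 6. ∎

### 4.4 Length of the tail

**Theorem 7.** *Let $S$ have excess $d$, and let $g_S$ have a tail of length $r$. If $K\ge2r+3$, then $d\le r$. For every even $r$, this implication fails with $K=2r+2$.*

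In particular, the shortest tail has length exactly $d$ whenever $K\ge2d+1$.

*Proof.* With $Y$ and $U$ as in (2.8), put
$$k(p,q)=\partial_p\partial_q\frac{U(p)-U(q)}{p-q},\qquad \omega_n=h_nk(p,\gamma_n)\,dp=-d(Y\chi_n).$$
Equations (2.9) and (2.5) give, for $m\ne n$,
$$h_mh_nk(\gamma_m,\gamma_n)=e(\beta_{mn}),\qquad X_m\omega_n=\beta_{mn}\omega_m-e(\beta_{mn})\,d\chi_m.\tag{4.5}$$
Let $\Psi\subset\mathbf C^K$ be the span of the vectors $\psi^a(u)$. Let $\Psi_m$ be its image when the $m$-th entry is deleted.

*Step 1: for generic $p$, the vector $\omega/dp$ lies in $\Psi+\langle\chi',\chi''\rangle$.*

Put $w_n=(\psi_n^a/h_n)_a\in\mathbf C^r$. Let $\mathcal E\subset\mathcal O(3)^r\oplus\mathcal O(1)$ be the vector bundle on $\mathbf P^1$ of pairs $(P,l)$ with $w_n\cdot P(\gamma_n)=l(\gamma_n)$ for all $n$. For $c\in\mathbf C^K$ with $\sum c_n=\sum c_n\gamma_n=0$, put
$$P_c=\sum_nc_n(p-\gamma_n)^3w_n,\qquad l_c=\sum_nc_n(p-\gamma_n)^3k(p,\gamma_n).$$
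The function $l_c$ is a polynomial of degree at most one. By (2.4) and (4.5), $(P_c,l_c)$ is a section of $\mathcal E$.

The space $H^0(\mathcal E)$ is the kernel of the map $P\mapsto(w_n\cdot P(\gamma_n))_n$ from the $4r$-dimensional space of vector cubics to $\mathbf C^K/\langle1,\gamma\rangle$. The transpose of this map has the same kernel as $c\mapsto P_c$. So the $P_c$ span a subspace of $H^0(\mathcal E)$ whose dimension is the rank of the map. Hence $h^0(\mathcal E)\ge2r$.

By the Birkhoff–Grothendieck theorem, the global sections generate a subbundle $\mathcal G$ with $H^1(\mathcal G)=0$. Suppose its generic fibre contains $(0,1)$. Then $\mathcal G$ contains the kernel $\mathcal O(1-K)$ of $\mathcal E\to\mathcal O(3)^r$. Additivity of the Euler characteristic gives
$$h^0(\mathcal E)=h^0(\mathcal G)\le(2-K)+4r<2r,$$
a contradiction. Thus, for generic $p$, $P_c(p)=0$ implies $l_c(p)=0$. By duality, this is the assertion of Step 1.

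*Step 2: invariance.* The curve $p\mapsto\chi'(p)$ spans $\mathbf C^{K-1}/\Psi_m$, which has dimension at least two. So $\chi'$ and $\chi''$ are generically independent modulo $\Psi_m$. Consequently there is a unique operator
$$\mathcal Y\eta=(y_1\eta'+y_2\eta'')\,dp$$
with rational coefficients such that $\omega\equiv\mathcal Y\chi$ modulo $\Psi$.

Apply $X_m$ to the $n$-th component of this congruence, and subtract $\beta_{mn}$ times the $m$-th component. By (2.3)–(2.5) and (4.5), we get $[X_m,\mathcal Y]\chi\equiv0$ modulo $\Psi_m$. The commutator has the same form as $\mathcal Y$, so it vanishes.

*Step 3: $\mathcal Y=0$.* Suppose not. By Step 2, near $\gamma_m$ the coefficients of $\mathcal Y$ in the coordinate $s_m$ are functions of $s_m$ alone. At a generic $u$, the form $\mathcal Y\chi_m$ then has a pole at $\gamma_m$ of higher order than every $\mathcal Y\chi_n$, $n\ne m$. Since $\omega$ is regular there, $\Psi$ contains the $m$-th coordinate vector. So there is $\xi(u)\in\mathbf C^r$ with $\xi\cdot\psi_n=\delta_{mn}$, where $\psi_n=(\psi_n^a)_a$.

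For any $\eta(u)\in\mathbf C^r$ and $n\ne m$,
$$\partial_m(\eta\cdot\psi_n)=(\partial_m\eta)\cdot\psi_n+(\eta\cdot\psi_m)\beta_{mn}.$$
Taking $\eta=\xi$ shows that $(\beta_{mn})_{n\ne m}\in\Psi_m$. The same identity then shows that $(\partial_m^j\beta_{mn})_{n\ne m}\in\Psi_m$ for all $j$.

By (2.1), $\partial_m^j\beta_{mn}=h_nz_n^2\pi_j(z_n)$, where $z_n=1/(\gamma_n-\gamma_m)$ and $\pi_j$ is a polynomial of exact degree $2j$, the same for all $n$. The vectors with $2j\le K-2$ are independent. There are $\lfloor K/2\rfloor>r$ of them, a contradiction.

*Step 4: conclusion.* We now know that the vectors $(h_nk(p,\gamma_n))_n$ lie in $\Psi$. The field $U\partial_p$ has a polar divisor $\mathfrak d$ of degree $d$. By partial fractions, as $p$ varies, the forms $k(p,q)\,dq$ span the differentials of all rational functions of $q$ with poles bounded by $\mathfrak d$. Evaluation of these differentials at the $\gamma_n$ thus has rank at most $r$.

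If $d>r$, take a subdivisor of degree $r+1$. We obtain a nonconstant rational function of degree at most $r+1$ that is critical at every $\gamma_n$. Such a function has at most $2r<K$ critical points. Hence $d\le r$.

*Sharpness.* Let $\mu$ be a rational potential of excess zero with $l$ poles, all triple. Then $K=4l-2$, and $S=-1/\mu$ has excess $2l$. At each pole $c$ of $\mu$, expand $\chi=\sum_i\chi^{c,i}\zeta^i$ with $\zeta=\mu^{-1/3}$. Formula (2.10) becomes
$$e(\beta_{mn})=\tfrac23\sum_c\big(\chi_m^{c,1}\chi_n^{c,2}+\chi_m^{c,2}\chi_n^{c,1}\big).$$
The residue theorem for $\chi_m\chi_n\,d\mu$ turns this into
$$-\tfrac23\sum_c\big(\chi_m^{c,0}\chi_n^{c,3}+\chi_m^{c,3}\chi_n^{c,0}\big).$$
The residue theorem for $\chi_n\,d\mu$ gives $\sum_c\chi^{c,3}=0$. Eliminating one pole leaves a tail of length $r=2l-2<2l$, and $K=2r+2$. ∎

## 5 Cases I and II

The first metric of [16] is the one to which the critical values of $\lambda$ are adapted. The second is $g_{\log\lambda}$.

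**Corollary.** *Let $K\ge2$.*

1. *In Case I, the first metric is flat if and only if either each of $\kappa_1,\dots,\kappa_M,-N$ is $1$ or a negative integer, or $M=2$ and these numbers are $3,-1,-1$ in some order.*
2. *In Case II, every flat metric is a constant multiple of the second metric. In particular, there is no dual Frobenius structure.*
3. *If $K\ge3$, the first metric has a finite tail exactly in Case I with integer exponents.*

Romano's theorem [14] covers the sufficiency of the first alternative in (1).

*Proof.* If the first metric equals $g_S$, then $dS=d\lambda$ near $\gamma_1$. So $\lambda=\lambda'/(\log\lambda)'$ is rational. Conversely, a rational $\lambda$ is itself a potential. With Theorem 6, this proves (3).

The excess of a rational $\lambda$ is $\sum(\kappa-1)$, summed over the positive numbers $\kappa$ among $\kappa_1,\dots,\kappa_M,-N$. So case (1) of Theorem 3 is the first alternative.

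In case (2) of Theorem 3, $d\lambda=d\mu/F(\mu)$ is exact. Hence $F$ has a double root $\mu_0$, and $\lambda=c_0+c/(\mu-\mu_0)$ has three simple poles and a triple point. The triple point is a zero of $\lambda$, because $d\log\lambda$ vanishes only at the $\gamma_n$. This is the second alternative. Conversely, that alternative gives a cubic reduction with $\mu=1/\lambda$.

If Case II had another flat metric, Theorem 5 would give $d\log\lambda=d\mu/F(\mu)$ with $\deg F\le2$. Such a differential either has only simple poles or is exact. But $d\log\lambda$ has both a multiple pole and nonzero residues. Finally, the metric of a dual structure would be a flat metric (2.2) not proportional to the second metric. This proves (2). ∎

**Remark.** The proofs of Theorems 1 and 5–7, and of the description of flat metrics in Theorem 3, use only that $A_n-a_n/(p-\gamma_n)$ is independent of $p$. They therefore apply to the chordal equations $A_n=a_n/(p-\gamma_n)$, with $dp$ in place of $d\log p$ in (2.7). Thus the Benney reductions with a local Hamiltonian structure are also exactly those with a logarithmic potential of excess zero.

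## 6 Conclusion

The Hamiltonian properties of a reduction are controlled by a rational differential on the $p$-sphere.

- Local structures exist exactly for the reductions of Theorem 2. They are listed for every $K\ge2$.
- For $K\ge3$, finite tails exist exactly for the metrics of logarithmic potentials.
- The shortest tail has length equal to the excess $d$ when $K\ge2d+1$.

Two questions remain open. We have not proved Theorem 6 for $K=2$ and $r\ge1$: there the two sides of (4.3) agree to leading order at $I=J$, and the estimate gives no relation. We have also not determined the shortest tail for $K\le2d$.
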